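\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Sexa}[Sthm]{Example}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Ll}{\mathbf{L}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}

\title[Harmonic weights and atomic decompositions]{Harmonic weights and atomic decompositions\\ for general Schr\"odinger operators}
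\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ll^V=-\Delta+V$, where $0\le V\in L^1_{loc}(\Rd)$ and $d\geq1$, and let $\w$ be a positive solution of $\Ll^V\w=0$. We find a necessary and sufficient condition for the Hardy space $H^1(\Ll^V)$ to be described by atoms with the cancellation $\int a\w=0$. A local form of this condition is the exact replacement for the global Kato condition in Preisner's theorem on $H^1(\Ll^{V+W})$. The condition holds for every potential if $d\le2$, and for every potential in the reverse H\"older class $RH_q$ if $q\geq(d-1)/4$. Both ranges are sharp. Moreover, for each $d\geq3$ there is a smooth potential whose Hardy space cannot be described by atoms with finitely many cancellation conditions.
\end{abstract}
\maketitle

\section{Background and statement of results}

\subsection{Introduction}
By a \emph{potential} we mean a non-negative function $U\in L^1_{loc}(\Rd)$, $d\geq1$. Let $\Ll^U=-\Delta+U$ be the self-adjoint operator associated with the form $\int(|\nabla f|^2+U|f|^2)$, and let $\Kk^U_t=\exp(-t\Ll^U)$. The Feynman--Kac formula shows that the kernels of these operators decrease as the potential grows:
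\begin{equation}\label{gauss}
0\le K^{U_1+U_2}_t(x,y)\le K_t^{U_1}(x,y)\le P_t(x-y):=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}.
\end{equation}
The Hardy space $H^1(\Ll^U)$ consists of all $f\in L^1(\Rd)$ for which
\[
\|f\|_{H^1(\Ll^U)}:=\|\Mm^Uf\|_{1}<\infty,\qquad \Mm^Uf=\sup_{t>0}|\Kk_t^Uf|.
\]
For a bounded family $\cA\subseteq L^1(\Rd)$, the space $H^1_{at}(\cA)$ consists of the sums $\sum_j\lambda_ja_j$ with $a_j\in\cA$ and $\sum_j|\lambda_j|<\infty$. It is normed by the infimum of $\sum_j|\lambda_j|$. An equality of two Hardy spaces will always include the equivalence of their norms.

For $U=0$, Coifman \cite{Co} and Latter \cite{Lat} described the Hardy space by atoms with a support condition, a size condition, and one cancellation condition. For general $U$ there is a decomposition into atoms of the form $\Ll^Ub$, see \cite{HLMMY,SY} and Theorem~\ref{SYthm} below. This form amounts to infinitely many cancellation conditions. The problem, studied by Dziuba\'nski and Zienkiewicz since the 1990s and discussed in \cite{P}, is to decide for which potentials the simple geometric atoms suffice. They are known to suffice for all potentials on the line \cite{CZ}, for compactly supported $C^2$ potentials in the plane \cite{DZ12}, and for $U\in RH_{d/2}$, $d\geq3$ \cite{DZ99}. Here $U\in RH_q$, $q>1$, means that $(\fint_BU^q)^{1/q}\le C\fint_BU$ for all balls $B$. The next two subsections recall the results closest to ours.

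\subsection{Atoms related to a weight}\label{ssw}
Let $\w\in L^1_{loc}(\Rd)$ be positive a.e., and write $\w(S)=\int_S\w$. The family $\cA_\w$ of \emph{$\w$-atoms} consists of the functions $a$ such that, for some cube $K$,
\begin{equation}\label{atom}
\supp a\subseteq K,\qquad\|a\|_\infty\le|K|^{-1},\qquad\int a\w=0.
\end{equation}
A real function $u$ is \emph{$\Ll^V$-harmonic} in an open set if $u$ and $Vu$ are locally integrable there and $\Delta u=Vu$ in the sense of distributions. A \emph{harmonic weight} for $V$ is an $\Ll^V$-harmonic function on $\Rd$ that is positive a.e.

Dziuba\'nski and Zienkiewicz \cite{DZ13} considered, for $d\geq3$, the global Kato condition
\begin{equation}\tag{S}
\sup_{x\in\Rd}\int_\Rd|x-y|^{2-d}V(y)\,dy<\infty.
\end{equation}
Under (S), the function $\w=\lim_{t\to\infty}\Kk_t^V\mathbf 1$ is a harmonic weight with $0<c\le\w\le1$, and $H^1(\Ll^V)=H^1_{at}(\cA_\w)$. Preisner, Sikora and Yan \cite{PSY} and Preisner and Sikora \cite{PS} treated unbounded and degenerate weights, in an abstract setting and with integral size conditions on the atoms. They assume two-sided Gaussian bounds for the Doob transform $K_t^V(x,y)/(\w(x)\w(y))$, together with a Muckenhoupt or reverse H\"older condition on $\w$.

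\subsection{Local atoms}
Let $Q(c,r)$ be the open cube with center $c$ and side $2r$, and let $d_Q$ be the diameter of a cube $Q$. Fix a small $\theta>0$ and put $Q(c,r)^*=Q(c,(1+\theta)r)$. A family of cubes $\qq$ satisfies (G) if its members are disjoint, their closures cover $\Rd$, and $d_{Q_1}\simeq d_{Q_2}$ whenever $Q_1^{****}\cap Q_2^{****}\neq\emptyset$. The following conditions on a potential $W$, with some $C,\e,\delta>0$, come from \cite{DZ04} (see \cite{He} for a recent use):
\begin{align}
\tag{D}&\sup_{y\in Q^{**}}\int_\Rd K^W_{2^nd_Q^2}(x,y)\,dx\le Cn^{-1-\e}&&(Q\in\qq,\ n\geq1),\\
\tag{K}&\int_0^{2t}(\chi_{Q^{***}}W)*P_s(x)\,ds\le C(t/d_Q^2)^\delta&&(Q\in\qq,\ x\in\Rd,\ t\le d_Q^2).
\end{align}
The family $\cA_{\w,\qq}$ consists of the functions $|Q|^{-1}\chi_Q$, $Q\in\qq$, and of the functions satisfying \eqref{atom} with $K\subseteq Q^{**}$ for some $Q\in\qq$. The main theorem of Preisner \cite[Theorem A]{P} states that
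\begin{equation}\label{Pthm}
H^1(\Ll^{V+W})=H^1_{at}(\cA_{\w,\qq})
\end{equation}
if $d\geq3$, $V$ satisfies (S), $\w=\lim_{t\to\infty}\Kk_t^V\mathbf 1$, and $W,\qq$ satisfy (D), (K), (G).

\subsection{Main results}
Let $V$ be a potential with a harmonic weight $\w$. We measure the size of $V$ on a ball $B$, of radius $r_B$, by the lowest Neumann eigenvalue
\[
\mu(B)=\inf\Big\{\int_B(|\nabla\psi|^2+V\psi^2)\ :\ \psi\in W^{1,2}(B),\ \int_B\psi^2=1\Big\},
\]
and we set
\[
\Theta(B)=\frac{\w(B)}{\w(2B)}+r_B^2\,\mu(3B).
\]
A lower bound for $\Theta$ says that $\w$ is doubling on those balls where $V$ is small.

\begin{Sthm}\label{A}
Let $d\geq1$, let $V$ be any potential, and let $\w$ be a harmonic weight for $V$.
\begin{enumerate}
\item[a)] $H^1(\Ll^V)=H^1_{at}(\cA_\w)$ if and only if $\inf_B\Theta(B)>0$, where $B$ runs over all balls.
\item[b)] Let $W,\qq$ satisfy {\rm(D), (K), (G)}. Then \eqref{Pthm} holds if and only if
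\[
\inf\{\Theta(B)\ :\ 3B\subseteq Q^{**}\text{ for some }Q\in\qq\}>0.
\]
\end{enumerate}
\end{Sthm}

Both conditions hold when $\w\,dx$ is a doubling measure, so part b) contains the theorem of \cite{P}. The hypotheses of \cite{PSY,PS} make $\w^2dx$ doubling, and hence also $\w\,dx$, since $\w$ is subharmonic. Thus, for Schr\"odinger operators, doubling alone can replace those hypotheses. In the following cases no hypothesis on $\w$ is needed.

\begin{Sthm}\label{B}
Assume that either
\begin{enumerate}
\item[(i)] $d\le2$ and $V$ is an arbitrary potential, or
\item[(ii)] $V\in RH_q$, where $q>1$ and $q\geq(d-1)/4$.
\end{enumerate}
Then $V$ has a harmonic weight, and every harmonic weight $\w$ satisfies $\inf_B\Theta(B)>0$. Consequently $H^1(\Ll^V)=H^1_{at}(\cA_\w)$, and \eqref{Pthm} holds for all $W,\qq$ satisfying {\rm(D), (K), (G)}.
\end{Sthm}

For $d\le5$, case (ii) covers all Muckenhoupt $A_\infty$ potentials. Two examples show that Theorem~\ref{B} is sharp. By the first one, a geometric atomic decomposition valid for all potentials exists only for $d\le2$, even if one allows local atoms and any finite number of cancellation conditions depending on the cube.

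\begin{Sexa}\label{C}
For every $d\geq3$ there is a potential $U\in C^\infty(\Rd)$ with the following property. A bounded, compactly supported function belongs to $H^1(\Ll^U)$ if and only if it equals $\Ll^Ub$ for a compactly supported $b\in\mathrm{Dom}(\Ll^U)$. Moreover, for every cube $Q$ the space $H^1(\Ll^U)\cap L^\infty(Q)$ has infinite codimension in $L^\infty(Q)$ and does not contain $\chi_Q$.
\end{Sexa}

\begin{Sexa}\label{Dex}
If $1<q<(d-1)/4$, then there is a continuous potential $V\in RH_q$ such that $H^1(\Ll^V)\neq H^1_{at}(\cA_\w)$ for every positive $\w\in L^1_{loc}(\Rd)$, harmonic or not.
\end{Sexa}

Section~\ref{sec2} contains the main tool, a decay estimate for solutions modulo multiples of $\w$. It replaces the lower Gaussian bounds and the H\"older regularity used in earlier work. Theorems~\ref{A} and~\ref{B} are proved in Sections~\ref{sec3} and~\ref{sec4}, and the examples are constructed in Sections~\ref{sec5} and~\ref{sec6}. A density argument is left to the Appendix. Throughout, $B_r=B(0,r)$. The quantity $\Theta$ is unchanged by translations and by the dilations $V\mapsto r^2V(r\,\cdot)$, $\w\mapsto\w(r\,\cdot)$, which we use freely.

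\section{Auxiliary estimates}\label{sec2}

\subsection{Operator atoms}
A function $a$ is an \emph{$\Ll^U$-atom} if $a=\Ll^Ub$ with $b\in\mathrm{Dom}(\Ll^U)$, both $a$ and $b$ are supported in a ball $B$, and
\[
\|a\|_\infty\le|B|^{-1},\qquad\|b\|_\infty\le r_B^2|B|^{-1}.
\]
The next result is the case $p=1$, $q=\infty$, $M=1$ of a theorem of Song and Yan \cite[Theorem 1.3]{SY}. They decompose functions that also belong to $L^2(\Rd)$. This restriction is removed in the Appendix.

\begin{Thm}\label{SYthm}
For every potential $U$, the space $H^1(\Ll^U)$ equals the atomic space generated by the $\Ll^U$-atoms.
\end{Thm}

We shall also use the bounds
\begin{equation}\label{ker}
K_t^U(x,y)\le C|x-y|^{-d},\qquad|\Ll^U_yK_t^U(x,y)|\le C|x-y|^{-d-2},
\end{equation}
with $C$ independent of $t$. The first follows from \eqref{gauss}. The second is \cite[Lemma 2.1(i)]{SY} for the function $s^2e^{-s^2}$.

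\subsection{Harmonic functions}
Let $u$ be $\Ll^V$-harmonic in an open set $\Omega$. By Kato's inequality \cite{Ka}, $|u|$ is subharmonic, so $u$ is locally bounded. Since $\Delta u\in L^1_{loc}$, mollification gives $u\in W^{1,2}_{loc}(\Omega)$ and
\begin{equation}\label{weak}
\int(\nabla u\cdot\nabla\zeta+Vu\zeta)=0
\end{equation}
for all bounded $\zeta\in W^{1,2}$ with compact support in $\Omega$. It follows that $\Delta(u^2)=2(|\nabla u|^2+Vu^2)$. Put
\[
N_r(u)=\Big(\fint_{B_r}u^2\Big)^{1/2}.
\]
Suppose that $\Omega=B_4$. The mean $m(s)$ of $u^2$ over $\partial B_s$ satisfies $m'(s)=c_ds^{1-d}\int_{B_s}(|\nabla u|^2+Vu^2)$, and $N_r(u)^2=d\int_0^1m(rs)s^{d-1}ds$. Hence $N_r(u)$ is non-decreasing in $r$, and
\begin{equation}\label{energy}
\int_{B_3}(|\nabla u|^2+Vu^2)\le C\big(m(7/2)-m(3)\big)\le C\big(N_4(u)^2-N_3(u)^2\big).
\end{equation}

If $u\geq0$ and $\eta>0$, then \eqref{weak} with the test function $\zeta^2/(\eta+u)$ gives Moser's logarithmic estimate
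\begin{equation}\label{log}
\int\zeta^2|\nabla\log(\eta+u)|^2\le\int(4|\nabla\zeta|^2+2V\zeta^2).
\end{equation}
In particular, a non-negative $\Ll^V$-harmonic function in a ball is either zero or positive a.e., cf.\ \cite{BP}. Indeed, if it vanishes on a set of positive measure, then by \eqref{log} and the Poincar\'e inequality $\log(1+u/\eta)$ stays bounded in $L^2_{loc}$ as $\eta\to0$.

\begin{Lem}\label{phi}
If $\mu(B_3)<\eta$, then there is $\varphi\in W^{1,2}(B_3)$ such that $0\le\varphi\le1$ and
\[
\int_{B_3}\big(|\nabla\varphi|^2+V\varphi^2+(1-\varphi)^2\big)\le C_d\,\eta.
\]
\end{Lem}

\begin{proof}
Take $\psi\geq0$ with $N_3(\psi)=1$ and $\fint_{B_3}(|\nabla\psi|^2+V\psi^2)<\eta$, and let $\bar\psi$ be its mean. The Poincar\'e inequality gives $|1-\bar\psi|\le N_3(\psi-\bar\psi)\le C\sqrt\eta$. Put $\varphi=\min(\psi,1)$.
\end{proof}

\subsection{Decay modulo the weight}
Fix a harmonic weight $\w$ for $V$ and define the seminorms
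\[
E_r(u)=\inf_{c\in\RR}N_r(u-c\w).
\]
The idea of the next lemma is that a solution which does not decay must be almost constant. In that case $V$ is small, so $\w$ is doubling, and then a multiple of $\w$ removes a fixed part of the constant.

\begin{Lem}\label{step}
If $\Theta(B_1)\geq\e_0>0$, then there is $\kappa=\kappa(d,\e_0)<1$ such that $E_1(u)\le\kappa E_4(u)$ for every $u\in L^2(B_4)$ that is $\Ll^V$-harmonic in $B_4$.
\end{Lem}

\begin{proof}
After subtracting a multiple of $\w$ and normalizing, we may assume that $N_4(u)=E_4(u)=1$. Since $E_1(u)\le N_1(u)\le N_3(u)\le1$, we can write $E_1(u)^2=1-\eta$ with $\eta\geq0$. We have to bound $\eta$ from below.

By \eqref{energy}, $\int_{B_3}(|\nabla u|^2+Vu^2)\le C\eta$. If $\eta$ is small, this gives $\mu(B_3)\le C\eta/(1-\eta)\le\e_0/2$. Using the subharmonicity of $\w$, we get
\[
\w(B_1)\geq\tfrac12\e_0\,\w(B_2)\geq c\e_0\sup_{B_1}\w\geq c\e_0N_1(\w).
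\]
Therefore
\[
E_1(\mathbf 1)^2=1-N_1(\w)^{-2}\Big(\fint_{B_1}\w\Big)^2\le1-c\e_0^2.
\]
The mean $\bar u$ of $u$ over $B_1$ satisfies $|\bar u|\le1$. By the Poincar\'e inequality,
\[
\sqrt{1-\eta}=E_1(u)\le N_1(u-\bar u)+E_1(\mathbf 1)\le C\sqrt\eta+\sqrt{1-c\e_0^2}.
\]
This is impossible if $\eta$ is small in terms of $d$ and $\e_0$.
\end{proof}

We now add a right-hand side and iterate, by Campanato's method.

\begin{Prop}\label{decay}
Let $\Theta(B_r)\geq\e_0>0$ for all $r\le R$. Assume that $u$ is real, $|u|\le1$, and $-\Delta u+Vu=F$ in $B_R$, where, for some $A,\sigma>0$,
\begin{equation}\label{morrey}
\int_{B(x,s)\cap B_R}|F|\le As^{d-2}(s/R)^\sigma\qquad(x\in B_R,\ s\le4R).
\end{equation}
Then $E_r(u)\le C(r/R)^\alpha$ for $r\le R$, where $C,\alpha>0$ depend only on $d,\e_0,A,\sigma$.
\end{Prop}

\begin{proof}
Let $r\le R$. In every dimension the Green function of $-\Delta$ in $B_r$ satisfies $g_r(x,y)\le C\int_{|x-y|}^{4r}s^{1-d}ds$. By Fubini's theorem and \eqref{morrey}, $\int_{B_r} g_r(x,y)|F(y)|\,dy\le C(r/R)^\sigma$, and so
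\[
\int_{B_r}\int_{B_r}g_r(x,y)|F(x)||F(y)|\,dx\,dy\le Cr^{d-2}(r/R)^{2\sigma}.
\]
Thus $|\int F\zeta|\le Cr^{d/2-1}(r/R)^\sigma\|\nabla\zeta\|_2$ for $\zeta\in C_c^\infty(B_r)$. The Riesz representation theorem in $W_0^{1,2}(B_r)\cap L^2(V\,dx)$ gives a solution of $-\Delta v+Vv=F$ in $B_r$ with
\[
N_r(v)\le Cr^{1-d/2}\|\nabla v\|_2\le C(r/R)^\sigma.
\]
The function $u-v$ is $\Ll^V$-harmonic in $B_r$. Lemma~\ref{step}, rescaled, yields
\[
E_{r/4}(u)\le\kappa E_r(u-v)+N_{r/4}(v)\le\kappa E_r(u)+C(r/R)^\sigma.
\]
Choose $0<\alpha<\sigma$ with $4^{-\alpha}>\kappa$. Since $E_R(u)\le1$, iteration proves the claim for $r=4^{-k}R$. The other radii follow from $E_r(u)\le2^dE_s(u)$ for $r\le s\le4r$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec3}

We prove both parts together. Put $U=V+W$, where $W=0$ in part a). In part b), restricting the integral in (K) to $[t,2t]$ gives
\begin{equation}\label{Wm}
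\int_{B(x,s)\cap Q^{***}}W\le Cs^{d-2}(s/d_Q)^\sigma\qquad(x\in\Rd,\ s\le d_Q),
\end{equation}
where $\sigma=\min(2\delta,2)$. We also fix $c_0\in(0,1/4)$ such that $Q(y,4c_0d_Q)\subseteq Q^{**}$ whenever $y\in\cl(Q)$.

\medskip
\noindent{\bf First inclusion.}
We show that $H^1(\Ll^U)$ embeds in the atomic space. No assumption on $\Theta$ is needed here. By Theorem~\ref{SYthm} it suffices to bound the atomic norm of an $\Ll^U$-atom $a=\Ll^Ub$ related to a ball $B=B(y_0,r)$. Pair $\Ll^Ub$ with $\zeta\w$, where $\zeta\in C_c^\infty$ equals $1$ near $\cl(B)$, and use \eqref{weak}. This gives
\[
I:=\int a\w=\int(\nabla b\cdot\nabla\w+Ub\w)=\int Wb\w.
\]
In part a) we get $I=0$, so $a$ is a bounded multiple of an $\w$-atom, as in \cite{PSY,PS}.

In part b), choose $Q\in\qq$ with $y_0\in\cl(Q)$. We claim that
\begin{equation}\label{large}
\|g\|_{H^1_{at}(\cA_{\w,\qq})}\le Cs^d\|g\|_\infty\qquad\text{if }\supp g\subseteq B(y_0,s),\ s\geq c_0d_Q.
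\end{equation}
For $Q'\in\qq$ write $g\chi_{Q'}=(g-c)\chi_{Q'}+c\chi_{Q'}$ with $c=\w(Q')^{-1}\int_{Q'}g\w$. Since $|c|\le\|g\|_\infty$, this function has atomic norm at most $3|Q'|\|g\|_\infty$. If $Q'$ meets $B(y_0,s)$, then either $d_{Q'}\le Cs$ or $y_0\in Q'^*$. In the second case (G) gives $d_{Q'}\le Cd_Q\le Cs$ as well. Summing over these disjoint cubes proves \eqref{large}.

By \eqref{large} we may assume that $r<c_0d_Q$. We use a telescoping sum, as in the proof of \cite[Theorem B]{P}. Let $m\geq1$ be the least integer with $2^mr\geq c_0d_Q$. By \eqref{Wm} and the subharmonicity of $\w$,
\[
|I|\le C2^{-m\sigma}\sup_B\w\le C2^{-m\sigma}\fint_{2^kB}\w\qquad(k\geq1).
\]
Hence the functions $e_k=I\,\w(2^kB)^{-1}\chi_{2^kB}$ satisfy $\int e_k\w=I$ and $\|e_k\|_\infty\le C2^{-m\sigma}|2^kB|^{-1}$. In the sum
\[
a=(a-e_1)+\sum_{k=1}^{m-1}(e_k-e_{k+1})+e_m,
\]
the last term is covered by \eqref{large}. Each of the other terms is orthogonal to $\w$, and the cube circumscribed about its supporting ball lies in $Q^{**}$. So the atomic norm of $a$ is at most $C+Cm2^{-m\sigma}\le C$.

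\medskip
\noindent{\bf Second inclusion.}
Assume the lower bound for $\Theta$. We must prove that $\|\Mm^Ua\|_1\le C$ for every atom $a$. Let $y_0$ and $r$ be the center and the diameter of the cube of $a$. The bound $\Mm^Ua\le\|a\|_\infty$ takes care of the integral over $B(y_0,2r)$.

In part a) put $R_0=\infty$. In part b), let $Q\in\qq$ be the cube from the definition of $a$, choose $Q'\in\qq$ with $y_0\in\cl(Q')$, and put $R_0=c_0d_{Q'}\simeq d_Q$.

Suppose that $R:=|x-y_0|/2$ satisfies $r\le R\le R_0$. This cannot happen for $a=|Q|^{-1}\chi_Q$, so $\int a\w=0$. By \eqref{ker}, for a small constant $c$ the function $u=cR^dK_t^U(x,\cdot)$ satisfies
\[
|u|\le1,\qquad|-\Delta u+Vu|\le R^{-2}+W\qquad\text{in }B(y_0,R).
\]
Condition \eqref{morrey} follows from \eqref{Wm} for $Q'$, and in part b) we have $B(y_0,3R)\subseteq Q'^{**}$. Proposition~\ref{decay}, with balls centered at $y_0$, and the cancellation of $a$ give
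\[
|\Kk_t^Ua(x)|\le CR^{-d}\inf_{c'\in\RR}\int|a|\,|u-c'\w|\le CR^{-d}E_r(u)\le Cr^\alpha|x-y_0|^{-d-\alpha}.
\]
The right-hand side does not depend on $t$, and its integral over $|x-y_0|\geq2r$ is bounded. This finishes part a).

In part b) it remains to integrate over $|x-y_0|>2\max(r,R_0)$, which we do as in \cite{DZ04,P}. For $t\le4d_Q^2$, \eqref{gauss} gives $|\Kk^U_ta(x)|\le Cd_Q^2|x-y_0|^{-d-2}$ on this set, and the integral is bounded. For $t\in[2s_n,4s_n]$, where $s_n=2^nd_Q^2$ and $n\geq1$, it gives $|\Kk_t^Ua|\le CP_{3s_n}*\Kk^W_{s_n}|a|$. By (D), the last function has $L^1$ norm at most $Cn^{-1-\e}$, and we sum over $n$.

\medskip
\noindent{\bf Necessity.}
Suppose that the atoms are uniformly bounded in $H^1(\Ll^U)$, but that the infimum of $\Theta$ is zero. For each large $n$ choose one of the balls in question with $\Theta<n^{-3n}$. Translate and dilate it to $B_n$, and denote the transformed functions by $V_n,W_n,U_n,\w_n$.

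There is a point $x_n\in B_{2n}$ such that
\begin{equation}\label{nond}
\w_n(B(x_n,2))>n\,\w_n(B(x_n,1)).
\end{equation}
Otherwise a chain of $2n$ steps of length at most one would give $\w_n(B(x,1))\le n^{2n}\w_n(B_1)$ for all $x\in B_{2n}$. Then $\w_n(B_{2n})\le Cn^{d+2n}\w_n(B_n)$, contrary to $\Theta(B_n)<n^{-3n}$.

Translate once more, so that $x_n=0$. The functions
\[
a_n=\chi_{B_1}-\frac{\w_n(B_1)}{\w_n(B_2)}\chi_{B_2}
\]
are bounded multiples of the transformed atoms, so $\|\Mm^{U_n}a_n\|_1\le C$. By \eqref{nond}, $a_n\to\chi_{B_1}$ in $L^2(\Rd)$.

In part b) the transformed cube $Q$ has diameter at least $cn$, so \eqref{Wm} shows that $W_n\to0$ in $L^1_{loc}(\Rd)$. Lemma~\ref{phi}, rescaled, now gives functions $0\le\varphi_n\le1$ on $B_n$ such that
\[
\int_{B_R}\big(|\nabla\varphi_n|^2+U_n\varphi_n^2+(1-\varphi_n)^2\big)\to0\qquad\text{for every }R.
\]
Let $0\le g\in L^2(\Rd)$, $u_n=(1+\Ll^{U_n})^{-1}g$, and $u=(1-\Delta)^{-1}g$. The integrals $\int(|\nabla u_n|^2+U_nu_n^2+u_n^2)$ are bounded. Test the equation for $u_n$ with $\zeta\varphi_n$, where $\zeta\in C_c^\infty$. We have $\zeta\varphi_n\to\zeta$ in $W^{1,2}$, and $\int U_nu_n\zeta\varphi_n\to0$ by the Cauchy--Schwarz inequality. Hence $u_n\to u$ weakly in $W^{1,2}$. As $0\le u_n\le u$, it follows that $\|u-u_n\|_2^2\le\int(u-u_n)u\to0$.

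Thus the resolvents converge strongly, and so do the semigroups. In particular, $\Kk_t^{U_n}a_n\to P_t*\chi_{B_1}$ in $L^2(\Rd)$ for each $t$. Along a subsequence the convergence holds a.e.\ for all rational $t$, and Fatou's lemma gives $\sup_tP_t*\chi_{B_1}\in L^1(\Rd)$. This is false, because this function is at least $c|x|^{-d}$ for $|x|>1$. \qed

\section{Proof of Theorem \ref{B}}\label{sec4}

The usual Harnack inequality fails for potentials in $L^q$ with $q<d/2$. The following weaker form survives. The last step of its proof is modeled on an argument of Domar \cite{Do}.

\begin{Prop}\label{harnack}
Let $q\geq1$, $q>(d-1)/4$, and $\|V\|_{L^q(B_3)}\le A$. Every non-negative $\Ll^V$-harmonic function $u$ in $B_3$ satisfies
\[
\sup_{B_2}u\le C(d,q,A)\int_{B_1}u.
\]
\end{Prop}

\begin{proof}
We may assume that $\int_{B_1}u=1$. Take the upper semicontinuous subharmonic representative of $u$ and put $w=\log(1+u)\geq0$. By \eqref{log} and the Poincar\'e inequality, $\int_{B_{11/4}}w\le C$.

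Let $J$ be the set of $\rho\in[2,5/2]$ such that
\[
\int_{\{y\in B_3\,:\,||y|-\rho|<s\}}V^q\le A's\qquad\text{for all }s>0.
\]
By the weak type $(1,1)$ of the maximal operator on $\RR$, we can choose $A'=A'(q,A)$ so that $|J|\geq1/4$. The assumption on $q$ allows us to fix $\gamma\in(0,1)$ with $(d-1)/q\le2+2\gamma$.

Let $|x|\in J$ and $s\le1/4$. H\"older's inequality gives $\fint_{B(x,2s)}V\le Cs^{-2-2\gamma}$. By \eqref{log} and the Poincar\'e inequality, the mean oscillation of $w$ over $B(x,s)$ is at most $Cs^{-\gamma}$. Summing over the dyadic radii between $s$ and $1/4$, we obtain
\begin{equation}\label{meanw}
\fint_{B(x,s)}w\le Cs^{-\gamma}\qquad(|x|\in J,\ s\le1/4).
\end{equation}

Put $m(\rho)=\max_{|x|\le\rho}w(x)$. This maximum is attained at a point $x$ with $|x|=\rho$. Suppose that $\rho\in J$, $s\le1/4$, and $m(\rho+s)\le m(\rho)+1$. On $B(x,s)$ the subharmonic function $e^w$ is at most $e^{m(\rho)+1}$, and its mean is at least $e^{m(\rho)}$. Hence $w\geq m(\rho)-1$ on at least one fifth of this ball, and \eqref{meanw} gives $m(\rho)\le C_1s^{-\gamma}$.

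For $k\geq1$ let $J_k=\{\rho\in J:k\le m(\rho)<k+1\}$. If $\rho<\rho'$ belong to $J_k$, the last estimate applies with $s=(\rho'-\rho)/2$. So $J_k$ has diameter at most $2(C_1/k)^{1/\gamma}$. If $m(2)\geq1$, we conclude that
\[
\frac14\le|J|\le\sum_{k\geq\lfloor m(2)\rfloor}2(C_1/k)^{1/\gamma}.
\]
The series converges because $\gamma<1$. Therefore $m(2)\le C$.
\end{proof}

\noindent{\bf Existence of a harmonic weight.}
In case (ii), Gehring's lemma \cite{Ge} lets us assume that $q>(d-1)/4$. In case (i) we take $q=1$. In both cases Proposition~\ref{harnack} applies on every ball, with a constant that depends on the ball.

Let $u_n$ minimize $\int_{B_n}(|\nabla u|^2+Vu^2)$ over $1+W_0^{1,2}(B_n)$. This function is non-negative, non-zero, and $\Ll^V$-harmonic in $B_n$, so it is positive a.e. Apply Proposition~\ref{harnack} successively at the scales $1,2,4,\dots$. It shows that the functions $u_n/\int_{B_1}u_n$ are bounded on each ball, uniformly for large $n$. A subsequence converges weak$^*$ in $L^\infty_{loc}$. The limit $\w\geq0$ is $\Ll^V$-harmonic and $\w(B_1)=1$, so it is a harmonic weight.

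\medskip
\noindent{\bf The lower bound.}
Let $\w$ be any harmonic weight. The hypotheses are invariant under translations and dilations. It is therefore enough to prove that $\w(B_2)\le C\w(B_1)$ when $\mu(B_3)<\eta$, where $\eta$ is a small constant. Let $\varphi$ be given by Lemma~\ref{phi}.

In case (ii), $V$ is an $A_\infty$ weight (or zero), so $V\geq c\fint_{B_3}V$ on at least half of $B_3$. For small $\eta$ we have $\varphi\geq1/2$ on three quarters of $B_3$. Hence
\[
\|V\|_{L^q(B_3)}\le C\fint_{B_3}V\le C\int_{B_3}V\varphi^2\le C,
\]
and Proposition~\ref{harnack} finishes the proof. If $d=1$ and $V$ is arbitrary, then $\varphi\geq1/2$ on all of $B_3$. Thus $\int_{B_3}V\le C$, and we conclude in the same way.

For $d=2$ we use an argument of Courant--Lebesgue type. Let $w=\log(\tau+\w)$, where $\tau>0$. Inequality \eqref{log}, applied to the product of $\varphi$ and a cut-off function, gives
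\[
\int_{B_{5/2}}\Big(\varphi^2|\nabla w|^2+\eta^{-1}\big(|\nabla\varphi|^2+(1-\varphi)^2\big)\Big)\le C,
\]
with an absolute constant. Choose representatives of $w$ and $\varphi$ that are absolutely continuous on almost all circles about the origin and almost all radial segments $1/2\le|x|\le5/2$. By Fubini's theorem and Chebyshev's inequality, the line integral of the same integrand is bounded by an absolute constant on some circle $\partial B_s$, $2<s<5/2$, and on at least half of the segments.

If $\eta$ is small, the one-dimensional Sobolev inequality gives $\varphi\geq1/2$ on each of these curves. So the oscillation of $w$ on each of them is at most $C$. Every segment meets the circle. Hence, on a fixed proportion of $B_1$,
\[
\tau+\w\geq c\sup_{\partial B_s}(\tau+\w)\geq c\sup_{B_2}\w,
\]
where the last step is the maximum principle. Integrate and let $\tau\to0$. The remaining assertions of Theorem~\ref{B} follow from Theorem~\ref{A}. \qed

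\section{Example \ref{C}}\label{sec5}

In this section $d\geq3$ and all potentials are smooth. Let $\cP$ be the set of those with compact support. The Green function $G^U(x,y)=\int_0^\infty K_t^U(x,y)\,dt$ is symmetric, positive, and at most $C|x-y|^{2-d}$, and $(-\Delta+U)G^U(x,\cdot)=\delta_x$. Denote the corresponding integral operator by $\Gg^U$. We shall use unique continuation \cite{Ar}: an $\Ll^U$-harmonic function on a connected open set is zero if it vanishes on a non-empty open subset. For $T>1$ define
\[
\Phi_T^U(y)=\int_{1<|x|<T}K^U_{|x|^2}(x,y)\,dx.
\]
Directly from the definition of the maximal function,
\begin{equation}\label{test}
\Big|\int f\,\Phi_T^U\Big|\le\|f\|_{H^1(\Ll^U)}.
\end{equation}
We shall arrange that small multiples of the functions $\Phi_T^U$ approximate Green functions with many different poles.

Write ``$U_n\to U$ off $\Gamma$'' if, on each compact set disjoint from $\Gamma$, we have $U_n=U$ for all large $n$.

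\begin{Lem}\label{stable}
Let $\Gamma$ be a closed half-line or the empty set, and let $U_n\to U$ off $\Gamma$. If $T>1$ and $z\notin\Gamma$, then $\Phi_T^{U_n}\to\Phi_T^U$ and $G^{U_n}(z,\cdot)\to G^U(z,\cdot)$ in $L^1_{loc}(\Rd)$.
\end{Lem}

\begin{proof}
Let $X$ be the Brownian motion generated by $\Delta$, started at $x\notin\Gamma$. Lines are polar for $d\geq3$, so the compact set $X([0,t])$ almost surely misses $\Gamma$. By the Feynman--Kac formula,
\[
\int|K_t^{U_n}(x,y)-K_t^U(x,y)|\,dy\le\mathbb E_x\Big|e^{-\int_0^tU_n(X_s)ds}-e^{-\int_0^tU(X_s)ds}\Big|\to0.
\]
The same integral over a fixed ball is at most $\min(1,Ct^{-d/2})$. Both claims follow by dominated convergence.
\end{proof}

\begin{Lem}\label{probe}
Let $U\in\cP$, $|z|>m>0$, and $\Gamma=\{sz:s\geq1\}$. There are $U_n\in\cP$, $T_n>1$, and $c_n>0$ such that $U_n\to U$ off $\Gamma$, $c_n\to0$, and $c_n\Phi^{U_n}_{T_n}\to G^U(z,\cdot)$ in $L^1(B_m)$.
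\end{Lem}

\begin{proof}
Let $D_n=\{x:|x|\le n,\ \operatorname{dist}(x,\Gamma)\geq1/n\}$, with $n$ so large that $B_m\subseteq D_n$. Fix $0<\eta<1/n$ such that $G^U(z,\cdot)>3\eta$ on $D_n$.

We first move the pole away, by the Runge-type argument of Lax and Malgrange \cite{Lax,Ma}. If a signed measure on $D_n$ annihilates $G^U(x,\cdot)$ for all $|x|>n+4$, then its Green potential vanishes for $|x|>n+4$. By unique continuation it vanishes on the connected set $\Rd\setminus D_n$, and in particular at $z$. The Hahn--Banach theorem now gives a function $v$, $\Ll^U$-harmonic in $B_{n+4}$, with $|v-G^U(z,\cdot)|<\eta$ on $D_n$.

Next we turn $v$ into a bounded positive subharmonic function. Let $\phi>0$ be smooth, even, and convex, with $\phi(s)=|s|$ for $|s|\geq\eta$. The function $p=\phi(v)$ is positive and equals $v$ near $D_n$. Moreover, $\Delta p=\phi''(v)|\nabla v|^2+\phi'(v)vU\geq0$. Put
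\[
\ell(x)=A\big((n+1)^{2-d}-|x|^{2-d}\big),
\]
with $A$ so large that $\ell<-\eta$ for $0<|x|\le n+1/2$ and $\ell>p+\eta$ for $n+2\le|x|\le n+3$. The regularized maximum
\[
h=\tfrac12\big(p+\ell+\phi(p-\ell)\big)\geq p
\]
is subharmonic for $0<|x|<n+3$, because $|\phi'|\le1$ and $\phi''\geq0$. It equals $p$ for $|x|\le n+1/2$ and $\ell$ for $|x|\geq n+2$. So $h$ extends to a smooth positive subharmonic function on $\Rd$, equal to $\ell$ outside $B_{n+2}$. It has a finite limit $\lambda>0$ at infinity. Define $U_n=\Delta h/h$. Then $U_n\in\cP$, $U_n=U$ on $D_n$, and the maximum principle gives $h=\lambda(1-\Gg^{U_n}U_n)$.

Finally, consider the perturbation formula
\[
K_t^{U_n}(x,y)=P_t(x-y)-\int_0^t\!\!\int P_{t-s}(x-\xi)U_n(\xi)K_s^{U_n}(\xi,y)\,d\xi\,ds,
\]
with $n$ fixed and $t=|x|^2\to\infty$. Here $P_t(x)=c|x|^{-d}$. For $\xi$ in a compact set, the ratio $P_{t-s}(x-\xi)/P_t(x)$ is bounded uniformly in $s\in(0,t)$, and it tends to $1$ for fixed $s$. By dominated convergence,
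\[
K^{U_n}_{|x|^2}(x,y)/P_{|x|^2}(x)\to1-\Gg^{U_n}U_n(y)=h(y)/\lambda.
\]
The left-hand side is at most $e^{1/4}$. Integrating in $x$, we find that $\Phi_T^{U_n}/\log T$ converges boundedly to a positive multiple of $h$ as $T\to\infty$. Thus we can choose $T_n$ and $0<c_n<1/n$ with $\|c_n\Phi_{T_n}^{U_n}-h\|_{L^1(B_m)}<1/n$. Since $|h-G^U(z,\cdot)|<1/n$ on $B_m$, the lemma follows.
\end{proof}

\begin{Lem}\label{net}
Let $U\in\cP$ and let $m\geq1$ be an integer. There are $\eta>0$ and a finite set $Z\subseteq\partial B_{m+1}$ with the following property. If $j\in\{1,\dots,m\}$, $|f|\le\chi_{B_j}$, and $|\Gg^Uf|\le2\eta$ on $Z$, then $|\Gg^Uf(x)|\le1/m$ for $j\le|x|\le m$.
\end{Lem}

\begin{proof}
Let $(z_i)$ be dense in $\partial B_{m+1}$. If the lemma fails, then for some $j$ there are functions $|f_n|\le\chi_{B_j}$ such that $\Gg^Uf_n(z_i)\to0$ for each $i$, while $\max_{j\le|x|\le m}|\Gg^Uf_n(x)|>1/m$. The functions $\Gg^Uf_n$ and their Laplacians are uniformly bounded, so a subsequence converges locally uniformly. The limit solves $\Delta b=Ub$ for $|x|>j$, vanishes on $\partial B_{m+1}$, and is $O(|x|^{2-d})$. By the maximum principle and unique continuation it vanishes for $|x|\geq j$. This is a contradiction.
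\end{proof}

\noindent{\bf Construction of the potential.}
We define $U^1=0,U^2,U^3,\ldots\in\cP$ by induction. Given $U^m$, take $\eta_m$ and $Z_m$ from Lemma~\ref{net}. Starting with $\widetilde U=U^m$, we treat the points of $Z_m$ one at a time. At each step we change $\widetilde U\in\cP$ and keep the following properties.
\begin{enumerate}
\item[(1)] $\widetilde U=U^m$ on $B_m$.
\item[(2)] $\|G^{\widetilde U}(z,\cdot)-G^{U^m}(z,\cdot)\|_{L^1(B_m)}<\eta_m$ for every untreated $z\in Z_m$.
\item[(3)] Every treated $z\in Z_i$, $i\le m$, has been assigned numbers $T_z>1$ and $0<c_z<\eta_i$ such that $\|c_z\Phi_{T_z}^{\widetilde U}-G^{U^i}(z,\cdot)\|_{L^1(B_i)}<\eta_i$.
\end{enumerate}
To treat $z$, apply Lemma~\ref{probe} to $\widetilde U$, and replace $\widetilde U$ by $U_n$ with $n$ large. By (2), property (3) now holds for $z$. The half-line $\Gamma$ misses $\cl(B_m)$ and the other points of $Z_m$. So (1) persists, and by Lemma~\ref{stable} so do the finitely many other strict inequalities. When all of $Z_m$ has been treated, put $U^{m+1}=\widetilde U$.

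By (1) there is a smooth potential $U$ that equals $U^m$ on $B_m$ for each $m$. By Lemma~\ref{stable} with $\Gamma=\emptyset$, the $L^1$ bounds in (3) hold for $U$, with $\le$ in place of $<$.

\medskip
\noindent{\bf Verification.}
Let $|f|\le\chi_{B_j}$ and $\|f\|_{H^1(\Ll^U)}\le1$. For $m\geq j$, property (3) and \eqref{test} give $|\Gg^{U^m}f|\le2\eta_m$ on $Z_m$. Hence $|\Gg^{U^m}f(x)|\le1/m$ for $j\le|x|\le m$. Letting $m\to\infty$ and using Lemma~\ref{stable}, we see that $b=\Gg^Uf$ vanishes outside $B_j$. Thus $b\in\mathrm{Dom}(\Ll^U)$ and $f=\Ll^Ub$. Conversely, if $b$ has compact support and $\Ll^Ub$ is bounded, then $b$ is bounded by elliptic regularity. So $\Ll^Ub$ is a multiple of an $\Ll^U$-atom.

Now let $f\in H^1(\Ll^U)\cap L^\infty(Q)$. By unique continuation $\Gg^Uf=0$ outside $\cl(Q)$. In other words, $f$ annihilates all the positive functions $G^U(z,\cdot)$, $z\notin\cl(Q)$. In particular $f\neq\chi_Q$. These functions are linearly independent on $Q$. Indeed, a combination that vanishes on $Q$ vanishes away from its poles, and applying $-\Delta+U$ shows that its coefficients are zero. Hence the codimension is infinite. \qed

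\section{Example \ref{Dex}}\label{sec6}

Write $x=(x_1,y)\in\RR\times\RR^{d-1}$. Our potential will force every harmonic weight to concentrate in the tube $|y|<1$. Fix
\[
4<\beta<\frac{d-1}q,\qquad1<\nu<\frac\beta2-1,\qquad p=1+2q\beta,\qquad\nu'=p\nu+\beta,
\]
and an integer $k\geq1$ with $\tau:=1+\nu'/(k+1)<\nu$. Let $T_1=2$, $S_j=T_j^2$, and $R_j=S_j^p$. The numbers $T_{j+1}>R_j$ will be chosen at the end. Define
\[
\Lambda(r)=\begin{cases}
T_j^\nu(r/T_j)^{2\nu'-\nu},&T_j\le r\le S_j,\\
R_j^\nu(R_j/r)^{1/(2q)},&S_j\le r\le R_j,\\
\max(1,r)^\nu,&\text{for all other }r\geq0.
\end{cases}
\]
This function is continuous, $\Lambda(r)\simeq\Lambda(r')$ for $r\simeq r'$, and $r\Lambda(r)^{2q}$ is non-decreasing. Also, $r^\nu\le\Lambda(r)\le r^{\nu'}$ for $r\geq1$, and $\Lambda(S_j)=S_j^\beta R_j^\nu$. The potential is
\[
V(x)=\Lambda(|x|)^2g(y),\qquad g(y)=\min(1,|y|)^{2k}(1+|y|)^{-\beta}.
\]

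\begin{Lem}\label{RH}
We have $V\in RH_q$ and $R_j^2\,\mu(B_{3R_j})\to0$.
\end{Lem}

\begin{proof}
Since $\beta q<d-1$, the function $x\mapsto g(y)$ belongs to $RH_q$. This settles the balls $B=B(x,r)$ with $r\le1$ or $|x|\geq2r$, on which $\Lambda(|\cdot|)$ is comparable to a constant. Any other ball lies in $B_{3r}$, and $V\simeq\Lambda(r)^2r^{-\beta}$ on a fixed proportion of it. On the other hand, the monotonicity of $r\Lambda(r)^{2q}$ gives
\[
\int_{B_{3r}}V^q\le C\sum_{1\le2^i\le6r}2^i\Lambda(2^i)^{2q}\,2^{i(d-1-\beta q)}\le C\Lambda(r)^{2q}r^{d-\beta q}.
\]
Hence $V\in RH_q$. Taking a constant function in the definition of $\mu$, we also get $R_j^2\mu(B_{3R_j})\le CR_j^{2+2\nu-\beta}\to0$.
\end{proof}

\begin{Prop}\label{noweight}
Every harmonic weight $\w$ for $V$ has $\inf_B\Theta(B)=0$.
\end{Prop}

\begin{proof}
Since $V$ is locally Lipschitz, $\w$ is strictly positive and of class $C^2$. Normalize it by $\w(0)=1$. Put $\lambda(x)=\Lambda(|x|)^{1/(k+1)}+V(x)^{1/2}\geq1$. From the definition of $V$ we have $V\le C\lambda(x)^2$ on $B(x,1/\lambda(x))$. The classical Harnack inequality and gradient estimate on this ball give $|\nabla\log\w(x)|\le C\lambda(x)$. Integrate this bound along the axis to the point $(\pm|x|,0)$ nearer to $x$, and then along the shortest arc of $\partial B_{|x|}$ to $x$. Since $\beta>2$, we obtain
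\begin{equation}\label{growth}
\log\w(x)\le C|x|^\tau+C\Lambda(|x|)\min(1,|y|)^{k+1}\qquad(|x|\geq1).
\end{equation}
In particular, by the maximum principle, $\log\w\le CR_j^\nu$ on $B_{R_j}$.

Let $0<\eta<1/2$. If $|x|=S_j$ and $|y|\geq\eta$, then $V\geq\lambda_j^2$ on $B(x,\eta/2)$, where $\lambda_j=c_\eta S_j^{\beta/2}R_j^\nu$. Comparison on this ball with a multiple of the supersolution $\xi\mapsto\sum_i\cosh(\lambda_j(\xi_i-x_i))$ gives $\w(x)\le C\exp(CR_j^\nu-c\eta\lambda_j)$. Therefore
\begin{equation}\label{wall}
\sup\{\w(x):|x|=S_j,\ |y|\geq\eta\}\to0\qquad(j\to\infty).
\end{equation}

Next we show that $\w$ is bounded outside the tube. Let $\widetilde\Lambda$ be a mollification of $\Lambda(|\cdot|)$ at scale one. It is comparable to $\Lambda=\Lambda(|x|)$, and its first and second derivatives are $O(\Lambda)$. Consider
\[
h(x)=\exp\big(c_1\eta^k\,\widetilde\Lambda(x)(1-|y|)_+^3\big)\geq1.
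\]
For $\eta\le|y|\le1$ we have
\[
\Delta h/h\le Cc_1^2\eta^{2k}\Lambda^2+C_\eta\Lambda,\qquad V\geq2^{-\beta}\eta^{2k}\Lambda^2.
\]
Fix a small $c_1>0$, independent of $\eta$. Then $\Delta h\le Vh$ when $|y|>\eta$ and $|x|$ is large. On $|y|=\eta$ we have $\log h\geq c\eta^k\Lambda$, whereas \eqref{growth} and $\tau<\nu$ give $\log\w\le(C\eta^{k+1}+o(1))\Lambda$ as $|x|\to\infty$. Fix $\eta$ so small that $\w\le h$ on $|y|=\eta$ for large $|x|$.

Now take a large fixed $R$ and apply the maximum principle in $\{R<|x|<S_j,\ |y|>\eta\}$. By \eqref{wall} we get $\w\le Ch$ there, with $C$ independent of $j$. Thus $\w\le C$ for $|y|\geq1$.

Suppose that $\inf_B\Theta(B)>0$. By Lemma~\ref{RH}, $\w(B_{2R_j})\le C\w(B_{R_j})$ for large $j$. Subharmonicity gives
\[
\sup_{B_{R_j}}\w\le C\fint_{B_{2R_j}}\w\le C\fint_{B_{R_j}}\w\le C+CR_j^{1-d}\sup_{B_{R_j}}\w.
\]
So $\w$ is bounded on $\Rd$. By \eqref{wall}, its means over the spheres $\partial B_{S_j}$ then tend to zero. But these means are at least $\w(0)=1$.
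\end{proof}

It remains to exclude weights that are not harmonic. For this we choose the numbers $T_j$ so that $\chi_{B_1}\notin H^1(\Ll^V)$. Suppose that $T_1,\dots,T_j$ are given, and define $V_j$ like $V$, but with $\Lambda(r)=r^\nu$ for all $r\geq R_j$. Since $2+2\nu<\beta$, we have $\int V_j(\xi)|x-\xi|^{2-d}d\xi<\infty$ for every $x$. So $\int_0^\infty V_j(X_s)\,ds$ is almost surely finite, and
\[
\lim_{t\to\infty}\int\Kk_t^{V_j}\chi_{B_1}=\int_{B_1}\mathbb E_x\,e^{-\int_0^\infty V_j(X_s)ds}\,dx>0.
\]
As $\Kk_t^{V_j}\chi_{B_1}\to0$ pointwise, dominated convergence shows that $\Mm^{V_j}\chi_{B_1}\notin L^1(\Rd)$.

The semigroups of $-\Delta+V_j$ in $B_T$ with Dirichlet boundary conditions increase to $\Kk_t^{V_j}$ as $T\to\infty$. Choose $T_{j+1}>R_j$ so that, for $T=T_{j+1}$, the corresponding maximal function of $\chi_{B_1}$ has integral at least $j$. Since $V=V_j$ on $B_{T_{j+1}}$, we get $\|\Mm^V\chi_{B_1}\|_1\geq j$ for every $j$.

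Finally, assume that $H^1(\Ll^V)=H^1_{at}(\cA_\w)$ for a positive $\w\in L^1_{loc}(\Rd)$. Let $\zeta\in C_c^\infty(\Rd)$ and $c=\w(B_1)^{-1}\int\w\,\Ll^V\zeta$. The function $\Ll^V\zeta$ is a multiple of an $\Ll^V$-atom, and $\Ll^V\zeta-c\chi_{B_1}$ is a multiple of an $\w$-atom. Both belong to $H^1(\Ll^V)$, so $c=0$. Hence $\w$ is a harmonic weight. This contradicts Theorem~\ref{A} and Proposition~\ref{noweight}. \qed

\section{Appendix}

We extend the decomposition of \cite{SY} to every $f\in H^1(\Ll^U)$. The function $t\mapsto\Kk_t^Uf(x)$ is continuous on $(0,\infty)$ and tends to zero at infinity. For a.e.\ $x$ it tends to $f(x)$ as $t\to0$. This is proved in the Appendix of \cite{P}, by an argument valid for all $d\geq1$. In particular, $\|f\|_1\le\|f\|_{H^1(\Ll^U)}$.

By uniform continuity in $t$, we have $\Mm^U(f-\Kk_s^Uf)\to0$ a.e.\ as $s\to0$. These functions are dominated by $2\Mm^Uf$, so $\Kk_s^Uf\to f$ in $H^1(\Ll^U)$. Also, $\Kk_s^Uf\in L^2(\Rd)$. We can therefore write $f=\sum_jf_j$ in $L^1(\Rd)$, with $f_j\in L^2(\Rd)$ and $\sum_j\|f_j\|_{H^1(\Ll^U)}\le2\|f\|_{H^1(\Ll^U)}$. It remains to decompose each $f_j$ by \cite{SY}.

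\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BP} H. Brezis and A. C. Ponce, \emph{Remarks on the strong maximum principle}, Differential Integral Equations \textbf{16} (2003), 1--12.

\bibitem{Co} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. \textbf{51} (1974), 269--274.

\bibitem{CZ} W. Czaja and J. Zienkiewicz, \emph{Atomic characterization of the Hardy space $H^1_L(\RR)$ of one-dimensional Schr\"odinger operators with nonnegative potentials}, Proc. Amer. Math. Soc. \textbf{136} (2008), 89--94.

\bibitem{Do} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. \textbf{3} (1957), 429--440.

\bibitem{DZ99} J. Dziuba\'nski and J. Zienkiewicz, \emph{Hardy space $H^1$ associated to Schr\"odinger operator with potential satisfying reverse H\"older inequality}, Rev. Mat. Iberoam. \textbf{15} (1999), 279--296.

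\bibitem{DZ04} J. Dziuba\'nski and J. Zienkiewicz, \emph{Hardy spaces $H^1$ for Schr\"odinger operators with certain potentials}, Studia Math. \textbf{164} (2004), 39--53.

\bibitem{DZ12} J. Dziuba\'nski and J. Zienkiewicz, \emph{On Hardy spaces associated with certain Schr\"odinger operators in dimension 2}, Rev. Mat. Iberoam. \textbf{28} (2012), 1035--1060.

\bibitem{DZ13} J. Dziuba\'nski and J. Zienkiewicz, \emph{On isomorphisms of Hardy spaces associated with Schr\"odinger operators}, J. Fourier Anal. Appl. \textbf{19} (2013), 447--456.

\bibitem{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{He} A. Hejna-{\L}y\.zwa, \emph{Fefferman--Chang-type atomic decompositions for product Hardy spaces associated with Schr\"odinger operators}, arXiv:2610.30459.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea, and L. Yan, \emph{Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. \textbf{214} (2011), no. 1007.

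\bibitem{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{Lat} R. H. Latter, \emph{A characterization of $H^p(\RR^n)$ in terms of atoms}, Studia Math. \textbf{62} (1978), 93--101.

\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{P} M. Preisner, \emph{Atomic decompositions for Hardy spaces related to Schr\"odinger operators}, Studia Math. \textbf{239} (2017), no. 2; arXiv:1409.4612.

\bibitem{PS} M. Preisner and A. Sikora, \emph{Hardy spaces meet harmonic weights revisited}, arXiv:2212.00547.

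\bibitem{PSY} M. Preisner, A. Sikora, and L. Yan, \emph{Hardy spaces meet harmonic weights}, Trans. Amer. Math. Soc. \textbf{375} (2022), 6417--6451.

\bibitem{SY} L. Song and L. Yan, \emph{Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type}, J. Evol. Equ. \textbf{18} (2018), 221--243; arXiv:1605.07701.

\end{thebibliography}
\end{document}
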